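# Components of the Morse boundary and their stabilisers, without point-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karrer, Miraftab and Zbinden proved that a non-singleton component of the Morse boundary is the relative Morse boundary of its stabiliser, provided its orbit is point-convergent. We remove this hypothesis for Morse local-to-global groups: every non-singleton component is the closure of the relative Morse boundary of its stabiliser. An example shows that the closure is necessary and that point-convergence can fail. We also prove that point-convergence always holds for groups hyperbolic relative to virtually polycyclic subgroups.

## 1. Introduction

Let $G$ be a finitely generated group and $\partial_*G$ its Morse boundary, with the direct limit topology. For $H\le G$, the *relative Morse boundary* $(\partial_*H,G)$ is the set of endpoints of Morse rays that lie in a bounded neighbourhood of $H$. A family of sets is *point-convergent* if, for every sequence of distinct members $A_n$, at most one point is the limit of a sequence $a_n\in A_n$. A *continuum* is a compact connected set with more than one point.

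### Previous results

Let $C$ be a non-singleton component of $\partial_*G$ and $H$ its stabiliser. Karrer–Miraftab–Zbinden [KMZ, Theorem 1.1] proved that $C=(\partial_*H,G)$ if $G\cdot C$ is point-convergent. They verified this hypothesis for certain graphs of groups. They asked whether it holds for all groups, or for groups hyperbolic relative to abelian subgroups (Question 1.4). They also asked whether, under point-convergence, quasi-isometries preserve the stabilisers (Question 1.3).

The strongest later result I know is due to Cordes–Karrer–Ruane [CKR]. They prove point-convergence and $C=(\partial_*H,G)$ for *Morse accessible* groups. These have a finite hierarchy of splittings over subgroups with empty relative Morse boundary, ending in subgroups whose relative Morse boundary is connected or empty. They include all right-angled Coxeter groups.

All these results need point-convergence or a suitable splitting as input.

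### New results

A group is *Morse local-to-global* (MLTG) if, for every gauge $N$ and constant $Q$, there is a scale such that paths which are $N$-Morse $Q$-quasi-geodesics at that scale are uniform Morse quasi-geodesics. Examples are CAT(0) groups, hierarchically hyperbolic groups, groups with empty Morse boundary, and groups hyperbolic relative to MLTG groups [RST]. By Abbott–Zbinden [AZ], $G$ is MLTG if and only if $\partial_*G$ is $\sigma$-compact.

**Theorem A.** *Let $G$ be MLTG, $C$ a non-singleton component of $\partial_*G$, and $H$ its stabiliser.*

1. *Every continuum in $C$ lies in $(\partial_*H,G)$, and $C=\overline{(\partial_*H,G)}$.*
2. *We have $C=(\partial_*H,G)$ if $C$ is path-connected or locally compact, or if $H$ is finitely generated and undistorted. If $C$ is compact, then $H$ is a one-ended stable subgroup with boundary $C$.*
3. *There are only countably many non-singleton components.*
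4. *If $f\colon G\to G'$ is a quasi-isometry of groups, then $f(H)$ is at finite Hausdorff distance from the stabiliser of $f(C)$.*

For example, by the convergence group theorem, a circle component in the Morse boundary of any CAT(0) group is the boundary of a stable surface subgroup. For Morse accessible groups this is in [CKR].

**Theorem B.** *Let $G$ be hyperbolic relative to virtually polycyclic subgroups. The non-singleton components of $\partial_*G$ form a point-convergent family with finitely many orbits. Each is the relative Morse boundary of its stabiliser, which is finitely generated and relatively quasiconvex.*

**Theorem C.** *There is a finitely generated MLTG group $G$ with a non-singleton component $C$ whose stabiliser $H$ satisfies $(\partial_*H,G)\ne C$. In particular, $G\cdot C$ is not point-convergent.*

So the closure in Theorem A cannot be dropped, and Theorems B and C answer both parts of Question 1.4. Theorem A(4) and Remark 4.3 answer Question 1.3. For groups that are not MLTG, I do not remove the hypothesis of [KMZ]. The group in Theorem C is infinitely presented.

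The main new tool is Theorem 3.1, which replaces accessibility by an entropy argument. It uses the classical fact that the past of a finite-valued stationary process carries only $o(L)$ information about the next $L$ steps. The link between entropy and asymptotic pairs in [BHR] suggested this approach.

## 2. Preliminaries

Fix a word metric $d$ on $G$. Write $|g|=d(1,g)$, and let $(x|y)_w$ be the Gromov product, omitting $w$ when $w=1$. "Uniformly" means that the constants depend only on data already fixed.

A set $Y\subset G$ is *$N$-stable* if any two of its points are joined by an $N$-Morse geodesic. We use the following standard facts [Co, CH, CD, CCM].

**(S1)** If two sides of a geodesic triangle, possibly ideal, are $N$-Morse, then the third is uniformly Morse and the triangle is uniformly slim. A quasi-geodesic with the same endpoints as a Morse quasi-geodesic is uniformly Morse and uniformly Hausdorff-close to it. Finite unions and bounded neighbourhoods of stable sets are stable. An $N$-stable set satisfies Gromov's four-point inequality with a constant depending only on $N$.

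**(S2)** If $Y$ is stable, then $Y\cup\partial Y$ is compact and metrisable, and the Gromov boundary $\partial Y$ embeds in $\partial_*G$, compatibly with inclusions. Every compact subset of $\partial_*G$ lies in some $\partial Y$. A set is closed if and only if it meets every $\partial Y$ in a closed set.

For $x_i\in G$, we write $x_i\to\xi$ if $\{x_i\}$ is stable and converges to $\xi$ in this sense. Let $\Lambda H$ be the set of such limits of sequences in $H$. Then $(\partial_*H,G)\subset\Lambda H$.

**Lemma 2.1** (compare [KMZ, Lemma 4.3]). *Let $x_i\to\xi$, and let $\gamma_i$ be uniformly Morse lines with $\sup_i d(x_i,\gamma_i)<\infty$. Then one can choose an endpoint $\eta_i$ of each $\gamma_i$ so that $\eta_i\to\xi$. In particular, a closed $H$-invariant set with at least two points contains $\Lambda H$.*

*Proof.* The identity, the $x_i$ and the vertices of the $\gamma_i$ form a stable set. The products $(\gamma_i^+|\gamma_i^-)_{x_i}$ are bounded, so $(1|\eta_i)_{x_i}$ is bounded for a suitable endpoint $\eta_i$. Hence $(x_i|\eta_i)\to\infty$. For the last claim, take translates of one Morse line. ∎

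**Lemma 2.2.** *Let $V\le G$ be finitely generated and undistorted. Then $\Lambda V=(\partial_*V,G)$ and this set is closed. Each of its compact subsets lies in $\partial Y$ for some stable $Y\subset V$.*

*Proof.* If $v_i\in V$ and $v_i\to\xi$, then geodesics of $V$ from $1$ to $v_i$ subconverge to a ray in $V$. By (S1) this is a Morse quasi-geodesic of $G$ ending at $\xi$. Its quasi-geodesic constants depend only on $V$. For $\xi$ in a compact set $K\subset\partial_*G$, these rays are therefore uniformly Morse. Their union $Y$ is stable, and $K\cap\Lambda V=K\cap\partial Y$ is closed. ∎

**Lemma 2.3.** *Let $G$ be MLTG. For each $N$ there are $L_0,Q,N'$ with the following property. Let $D\ge0$, and let $(x_i)$ be a sequence whose consecutive terms are joined by $N$-Morse geodesics, with*
$$d(x_i,x_{i+1})\ge 2D+L_0,\qquad (x_{i-1}|x_{i+1})_{x_i}\le D.$$
*Then there are an $N'$-Morse $Q$-quasi-geodesic $\gamma$ and times $t_i$ with $d(\gamma(t_i),x_i)\le D$ and $t_{i+1}-t_i\ge d(x_i,x_{i+1})-2D$.*

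*Proof.* At each interior $x_i$, shorten both adjacent geodesics by $(x_{i-1}|x_{i+1})_{x_i}$ and join the new ends by a geodesic. By slimness this connector has length at most some $c=c(N)$.

Doing this at $x_i$ alone gives a path from $x_{i-1}$ to $x_{i+1}$ of length at most $d(x_{i-1},x_{i+1})+c$. That path is a $(1,c)$-quasi-geodesic, and its Morse gauge depends only on $N$. After doing it at every $x_i$, each subpath of length $L_0$ lies in one such path. Now apply the MLTG property. ∎

## 3. A finiteness theorem

A nonempty set $Y\subset G$ is *$(N,r)$-bushy* if it is $N$-stable and, for all $y\in Y$ and $\ell\ge0$, there are $y_1,\dots,y_4\in Y$ with
$$|d(y,y_i)-\ell|\le r,\qquad (y_i|y_j)_y\le r\quad(i\ne j).$$
Letting $\ell\to\infty$ shows that each $y\in Y$ is uniformly close to an $N$-Morse line with both ends in $\partial Y$.

**Theorem 3.1.** *Let $G$ be MLTG. Give $\partial_*G$ its usual topology, or any coarser $G$-invariant topology. For all $N$ and $r$, only finitely many components contain $\partial Y$ for some $(N,r)$-bushy set $Y\ni1$.*

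Below, components and quasi-components refer to the chosen topology. "Closed" refers to the usual one.

### 3.1 Reduction to a compact space

Let $\mathcal Y_0$ be the family of $(N,r)$-bushy sets containing $1$ whose boundary lies in a single component. Let $\mathcal Y$ be its closure in $\{0,1\}^G$. Members of $\mathcal Y$ are $(N,r)$-bushy, and $y^{-1}Y\in\mathcal Y$ whenever $y\in Y\in\mathcal Y$. Lemma 2.1 gives:

$(\ast)$ If $Y_n\to Y$ in $\mathcal Y$, then every point of $\partial Y$ is a limit of points $\eta_n\in\partial Y_n$.

Call a $G$-invariant partition $\mathcal P$ of $\partial_*G$ into closed sets *tame* if:

- for each $Y\in\mathcal Y$, the set $\partial Y$ lies in a single class $[Y]$;
- for each $g\in G$, the set $\{(Y,Y'):[Y]=g[Y']\}$ is closed in $\mathcal Y^2$.

Then $Z=\{[Y]:Y\in\mathcal Y\}$ is compact and metrisable in the quotient topology.

**Proposition 3.2.** *For every tame partition, $Z$ is finite.*

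*Proof of Theorem 3.1 from Proposition 3.2.* Consider the tame partitions whose classes are unions of components. The one-class partition is an example. Their common refinement $\mathcal P$ is again such a partition. By Proposition 3.2, $Y\mapsto[Y]$ is locally constant.

Form $\mathcal P'$ by splitting each class $P$ of $\mathcal P$ into its quasi-components. This is an invariant partition into closed unions of components. The relation of lying in the same quasi-component of $P$ passes to limits in $P\times P$.

If $Y_n\to Y$ with $Y_n\in\mathcal Y_0$, then $[Y_n]=[Y]$ for large $n$. So by $(\ast)$, $\partial Y$ lies in one quasi-component of $[Y]$. The same argument, applied to $\partial Y_n\cup g\,\partial Y_n'$ for convergent sequences in $\mathcal Y$, gives the second condition of tameness.

Thus $\mathcal P'$ is tame, so $\mathcal P'=\mathcal P$. Every class is therefore connected, and $\mathcal P$ is the partition into components. ∎

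For the rest of this section, fix a tame partition and a metric on $Z$.

### 3.2 Words

The space $Z$ has two basic properties.

**(Z1)** For each $g\in G$, the set $\{(z,z')\in Z^2:z=gz'\}$ is closed.

**(Z2)** If $\{x_i\}$ is an infinite stable set, then at most one class $P$ satisfies $x_i^{-1}P\in Z$ for all $i$.

The first follows from tameness. For the second, pass to a subsequence with $x_i\to\xi$. Each $x_i$ is uniformly close to an $N$-Morse line with ends in $P$, so $\xi\in P$ by Lemma 2.1.

Let $W$ be the set of elements joined to $1$ by an $N$-Morse geodesic. It is symmetric and stable. Let $\delta$ be its four-point constant, and put
$$D=r+\delta,\qquad S=\{s\in W:\ell-r\le|s|\le\ell+r\}.$$
A word $s_1s_2\cdots$ in $S$ is *admissible* if $(s_i^{-1}|s_{i+1})\le D$ for all $i$. The inverse of an admissible word is admissible. We always write $x_i=s_1\cdots s_i\in G$.

By Lemma 2.3 we can fix $\ell$ large, and then a gauge $M$, such that for every admissible word
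$$\{x_i\}\text{ is $M$-stable},\qquad |i-j|\le d(x_i,x_j)\le(\ell+r)|i-j|. \tag{1}$$

A word is *readable at $z$* if $x_i^{-1}z\in Z$ for all $i\ge0$. Letters $t,t'$ are *separated* if $t^{-1}t'$ is admissible.

**(Z3)** For all $s\in S$ and $z\in Z$, there are three pairwise separated letters $t$, readable at $z$, with $st$ admissible.

Indeed, if $z=[Y]$, bushiness gives four letters in $Y$ with pairwise products at most $r$. At most one of them has product greater than $D$ with $s^{-1}$.

**(Z4)** The set of points at which an admissible word of length $R$ is readable is closed. Its diameter tends to $0$ uniformly as $R\to\infty$.

Closedness follows from (Z1). If the second claim failed, compactness would give an infinite admissible word readable at two points, contradicting (Z2).

### 3.3 Words readable at two points

**Lemma 3.3.** *Fix an integer $k\ge6(\ell+r)$ and put $L=km$. For all large $m$ there is a Borel map $\Phi$ from $Z^2$ to subsets of $G$ of size $O(m)$ with the following property. If an admissible word of length $L$ is readable at distinct points $z,y$, then*
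$$x_m\in\Phi(z,y)\quad\text{or}\quad x_L^{-1}x_{L-m}\in\Phi(x_L^{-1}z,\,x_L^{-1}y).$$

*Proof.* Let $a=(z,y)$ with $z\ne y$. An *edge* at $a$ is an element $g$ represented by an admissible word of length $L$ readable at both $z$ and $y$. It leads to $g^{-1}a$, and $g^{-1}$ is an edge leading back. A *zigzag* is a sequence of successive edges with $(g_i^{-1}|g_{i+1})\le L/3$.

Suppose $L/3\ge L_0(M)$. By (1) and Lemma 2.3, the partial products of an infinite zigzag would form an infinite stable set, contradicting (Z2). By König's lemma, the zigzags starting at $a$ therefore have a finite maximal length $\operatorname{rk}(a)$.

If $\operatorname{rk}(a)>0$, let $u(a)$ be the first edge of a longest zigzag, breaking ties by a fixed order. The map $u$ is Borel because readability is a closed condition.

Let $g$ be an edge from $a$ to $b$. If $(g^{-1}|u(b))\le L/3$, then $\operatorname{rk}(a)>\operatorname{rk}(b)$. If $(g|u(a))\le L/3$, then $\operatorname{rk}(b)>\operatorname{rk}(a)$. So one of these two products exceeds $L/3$.

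Suppose $(g|u(a))>L/3$, where $g=x_L$. By (1) and (S1), $x_m$ is uniformly close to $[1,g]$, and $|x_m|\le L/6$. So $x_m$ lies within a constant $\rho$ of a fixed geodesic $[1,u(a)]$, where $\rho$ is independent of $m$. Let $\Phi(a)$ be the set of vertices in this $\rho$-neighbourhood. The other case is the same argument applied to the inverse word. Put $\Phi=\emptyset$ wherever $u$ is undefined. ∎

### 3.4 The entropy argument

Write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information, in base $2$.

Suppose $(\sigma_i)_{i\in\mathbb Z}$ is a stationary process in $S$ whose finite subwords are almost surely admissible and readable somewhere. By compactness there are $\zeta_i\in Z$ with $\zeta_i=\sigma_i^{-1}\zeta_{i-1}$. By (Z4),
$$\zeta_i\text{ is a continuous function of }(\sigma_j)_{j\le i},\text{ and also of }(\sigma_j)_{j>i}. \tag{2}$$

An *$n$-walk* is a random point $z_0\in Z$ together with a random admissible word $s_1\cdots s_n$ readable at $z_0$, satisfying the following conditions. Here $z_i=x_i^{-1}z_0$.

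- **(W1)** The laws of the words $s_1\cdots s_{n-1}$ and $s_2\cdots s_n$ differ by at most $1/n$ in total variation.
- **(W2)** $\mathbb P(x_m=\phi(z_0))\le2^{1-m}$ for all $m\le n$ and all Borel maps $\phi\colon Z\to G$.
- **(W3)** $\mathsf H(x_i^{-1}x_j\mid z_j)\ge j-i-2$ for $0\le i<j\le n$.

**Lemma 3.4.** *There are $n\ge1$ and a finite set $F\subset Z$ such that every $n$-walk has $\mathbb P(z_0\in F)>0$.*

*Proof.* Suppose not. Choose an $n$-walk for each $n$ in turn, and enumerate the atoms of the law of its starting point. Require the $n$-th starting point to avoid the first $n$ atoms of each earlier one. Then
$$\text{for each }z\in Z,\quad\mathbb P(z_0=z)=0\text{ for all large }n. \tag{3}$$

Pass to a subsequence along which the law of the word $s_1\cdots s_L$ converges for every $L$. By (W1), the limits define a stationary process $(\sigma_i)_{i\in\mathbb Z}$ as above. Let $h$ be its entropy rate and $\omega$ the word $\sigma_1\cdots\sigma_L$.

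The conditional entropy of $\omega$ given $(\sigma_j)_{j\le0}$ is $hL$. The same holds given $(\sigma_j)_{j>L}$. So (2) gives
$$\mathsf I(\omega;\zeta_0),\ \mathsf I(\omega;\zeta_L)\le\mathsf H(\omega)-hL=o(L). \tag{4}$$

*A coupling.* Fix a large $m$ and put $L=km$. For an admissible word $w$ of length $L$ that is readable somewhere, let $\kappa_w$ be the law of $\zeta_0$ given $\omega=w$. If that event is null, let $\kappa_w$ be a point mass at a point where $w$ is readable.

Let $w$ now denote the first $L$ letters of the $n$-th walk. Given $(z_0,w)$, choose $y_0$ with law $\kappa_w$, and put $y_L=x_L^{-1}y_0$. Then $w$ is readable at both $z_0$ and $y_0$. By (3) and dominated convergence,
$$\mathbb P(y_0=z_0)\le\sum_w\sum_z\kappa_w(\{z\})\,\mathbb P(z_0=z)\longrightarrow0\qquad(n\to\infty).$$

For a fixed channel with finite input alphabet, mutual information is continuous in the input law. So by (4) we can choose $n=n(m)$ such that, as $m\to\infty$,
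$$\mathbb P(y_0=z_0)=o(1),\qquad \mathsf I(w;y_0)=o(m),\qquad\mathsf I(w;y_L)=o(m).$$

*The first block.* Let $E$ be the event $x_m\in\Phi(z_0,y_0)$. Let $\mathbb Q$ be the product of the laws of $(z_0,w)$ and of $y_0$. By (W2), $\mathbb Q(E)=O(m2^{-m})$.

The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is $\mathsf I((z_0,w);y_0)=\mathsf I(w;y_0)$. The data-processing inequality gives
$$\mathbb P(E)\log\frac1{\mathbb Q(E)}\le \mathsf I(w;y_0)+1.$$
Hence $\mathbb P(E)=o(1)$.

*The last block.* Put $b=x_L^{-1}x_{L-m}$. By Lemma 3.3, $b\in\Phi(z_L,y_L)$ with probability $1-o(1)$. Fano's inequality gives
$$\mathsf H(b\mid z_L,y_L)\le1+\log O(m)+o(1)\,m\log|S|=o(m).$$
But $y_L$ and $z_L$ are conditionally independent given $w$. So (W3) gives
$$\mathsf H(b\mid z_L,y_L)\ge\mathsf H(b\mid z_L)-\mathsf I(w;y_L)\ge m-o(m).$$
This is a contradiction. ∎

### 3.5 Binary trees

Fix $n$ and $F$ as in Lemma 3.4. A *state* is a pair $(s,z)\in S\times Z$. Its *children* are the states $(t,t^{-1}z)$ with $st$ admissible. Two children are *separated* if their letters are.

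A *binary tree* is a rooted tree labelled by states, in which every non-leaf has two successors, labelled by separated children.

Distinct descending paths of equal length from one vertex represent distinct elements of $G$. Indeed, they spell words $utv$ and $ut'v'$ with $t,t'$ separated. Then $v^{-1}t^{-1}t'v'$ is admissible, and hence nontrivial by (1).

**Lemma 3.5.**

*(a) There is $T$ such that every finite binary tree whose leaves are exactly its vertices in $S\times F$ has a leaf of depth less than $T$.*

*(b) If $O\supset F$ is open, then every binary tree without leaves meets $S\times O$.*

*Proof.* In each case we turn a counterexample into an $n$-walk with $z_0\notin F$.

(a) Suppose all leaves $\lambda$ have depth $|\lambda|\ge T\ge2n$. Put
$$A=\sum_\lambda2^{-|\lambda|}(|\lambda|-n+1)\ge T-n.$$
Choose a pair $(\lambda,t)$, with $0\le t\le|\lambda|-n$, with probability $2^{-|\lambda|}/A$. Read the $n$ steps starting at depth $t$ on the path to $\lambda$. Then $z_0\notin F$. Shifting by one step changes only a part of mass $1/A$, which gives (W1).

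Let $i<j\le n$, $m=j-i$ and $g=x_i^{-1}x_j$. Below a vertex $v$, the leaves for which the next $m$ letters have a prescribed product have total weight $\sum 2^{-|\lambda|}\le 2^{-|v|-m}$. Summing over non-leaves gives $\sum_v2^{-|v|}=A+n-1\le2A$. Hence $\mathbb P(g=\phi(z_i))\le2^{1-m}$ for every $\phi$. This gives (W2), and also $\mathsf H(g\mid z_i)\ge m-1$.

The pairs $(g,z_i)$ and $(g,z_j)$ determine each other, so
$$\mathsf H(g\mid z_j)=\mathsf H(g\mid z_i)+\mathsf H(z_i)-\mathsf H(z_j).$$
Put $\epsilon=m/A$. The laws of $z_i$ and $z_j$ have the forms $(1-\epsilon)\nu+\epsilon\alpha$ and $(1-\epsilon)\nu+\epsilon\beta$. Here $\beta$ comes from vertices within $n$ steps of a leaf, so it has at most $|F|(|S|+1)^n$ atoms. Thus
$$\mathsf H(z_j)-\mathsf H(z_i)\le\mathsf H(\epsilon,1-\epsilon)+\epsilon\log\big(|F|(|S|+1)^n\big).$$
This is at most $1$ for large $T$, which gives (W3).

(b) Suppose a tree without leaves avoids $S\times O$. Descend it by fair coin tosses. Average the laws of the shifts of the resulting word and take a subsequential limit. This gives a stationary process $(\sigma_i)_{i\in\mathbb Z}$.

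Each finite subword is readable at a point of the compact set $Z\setminus O$, so $\zeta_0\notin O$ by (Z4). We claim that $(\zeta_0,\sigma_1\cdots\sigma_n)$ is an $n$-walk. Condition (W1) is clear.

Given any finite past, the product of the next $m$ letters takes each value with probability at most $2^{-m}$. This bound passes to the limit process, and then to conditioning on the entire past. With (2), it gives (W2).

Consider the stationary process $g_p=\sigma_{pm+1}\cdots\sigma_{pm+m}\in G$. By the same bound, its entropy rate is at least $m$. Entropy rate is invariant under time reversal, so $\mathsf H(g_0\mid g_1,g_2,\dots)\ge m$. By (Z2), $\zeta_m$ is a function of $(g_1,g_2,\dots)$, and by compactness it is continuous. Hence $\mathsf H(g_0\mid\zeta_m)\ge m$, which gives (W3). ∎

### 3.6 Proof of Proposition 3.2

Call a set of states *saturated* if it contains every state that has two separated children in it. Let $\mathcal A$ be the smallest saturated set containing $S\times F$. Each of its states is the root of a tree as in Lemma 3.5(a), so it is within $T$ steps of $S\times F$. Hence $\mathcal A$ is finite.

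Let $\mathcal A_R$ consist of the states $(s,z)$ for which there are $(s,f)\in\mathcal A$ and a word $w$ of length $R$ such that $sw$ is admissible and $w$ is readable at both $z$ and $f$.

*For large $R$, the set $\mathcal A_R$ is saturated.* Suppose $(s,z)$ has separated children $(t_i,t_i^{-1}z)\in\mathcal A_R$, with witnesses $f_i,w_i$ for $i=1,2$. By (Z4), the pair $(f_1,f_2)$ is within $o(1)$, as $R\to\infty$, of the compact set
$$Z^2\cap\{(t_1^{-1}y,t_2^{-1}y):y\in Z\}.$$
There are only finitely many possibilities for $(t_1,t_2,f_1,f_2)$. So for large $R$ the pair belongs to this set, say $f_i=t_i^{-1}f$. Then $(s,f)\in\mathcal A$, because $\mathcal A$ is saturated. The first $R$ letters of $t_1w_1$ show that $(s,z)\in\mathcal A_R$.

*The set $\mathcal A_R$ contains $S\times O$ for some open $O\supset F$.* Readability is a closed condition and there are finitely many words of length $R$. So if $z$ is close enough to $f\in F$, every such word readable at $z$ is readable at $f$. By (Z3), every $s$ has an admissible continuation of length $R$ readable at $z$.

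Now let $R$ be large. By (Z3) and saturation, a state outside $\mathcal A_R$ has two separated children outside $\mathcal A_R$. It would therefore be the root of a tree contradicting Lemma 3.5(b). So every state lies in $\mathcal A_R$.

Letting $R\to\infty$ and using (Z4), every $z\in Z$ occurs in a state of the finite set $\mathcal A$. ∎

## 4. Proof of Theorem A

An *$N$-continuum* is a continuum $K\subset\partial_*G$ any two of whose points are joined by an $N$-Morse line. By (S1) and (S2), every continuum is an $N$-continuum for some $N$. Its *hull* is the set of vertices on the $N$-Morse lines with both ends in $K$.

**Lemma 4.1.** *The hull $Y$ of an $N$-continuum $K$ is $(N',r)$-bushy, with $N'$ and $r$ depending only on $N$. It is quasiconvex, and $\partial Y=K$.*

*Proof.* By (S1), $Y$ is uniformly stable and quasiconvex. For $y\in Y$, it is uniformly Hausdorff-close to the union of the rays from $y$ to $K$. Hence $\partial Y=K$.

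In a visual metric based at $y$, the diameter of $K$ is at least some $\epsilon=\epsilon(N)>0$. Since $K$ is connected, it contains four points at mutual distances at least $\epsilon/3$. Take $y_i\in Y$ near the points at time $\ell$ on the rays from $y$ to these four points. ∎

By [HSZ, Theorem A], the Morse boundary of an MLTG group is the direct limit of an increasing sequence of compact metrisable sets.

**Lemma 4.2.** *The union of the continua in a non-singleton component $C$ is dense in $C$.*

*Proof.* Let $B$ be the closure of this union, or a single point of $C$ if the union is empty. Suppose $x\in C\setminus B$. Since $C$ is closed, it is the direct limit of compact sets $\{x\}=C_0\subset C_1\subset\cdots$.

We construct clopen sets $U_n\subset C_n$ that miss $B$ and satisfy $U_{n+1}\cap C_n=U_n$. Start with $U_0=\{x\}$. The component of $C_{n+1}$ through any point of $U_n$ is a singleton. Components and quasi-components agree in compact Hausdorff spaces. So some clopen $U_{n+1}\subset C_{n+1}$ contains $U_n$ and misses the closed set $(C_n\setminus U_n)\cup B$.

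The set $\bigcup U_n$ is clopen in $C$, contains $x$ and misses $B$. This contradicts connectedness. ∎

*Proof of Theorem A.* Let $Y_N(C)$ be the union of the hulls of the $N$-continua in $C$. It is $H$-invariant, and by Lemma 4.2 it is nonempty for large $N$.

By Lemma 4.1 and Theorem 3.1, the set $\{y^{-1}C:y\in Y_N(C)\}$ is finite. So $Y_N(C)$ is a finite union of cosets $Hy$. Therefore
$$Y_N(C)\text{ is empty or at finite Hausdorff distance from }H. \tag{5}$$

*Part 1.* By (5), every continuum in $C$ lies in $(\partial_*H,G)$. By Lemma 2.1, $(\partial_*H,G)\subset C$. Now apply Lemma 4.2.

*Part 2.* If $C$ is path-connected, each of its points lies in a continuum. The same holds if $C$ is locally compact, by the boundary bumping theorem. If $H$ is finitely generated and undistorted, apply Lemma 2.2.

If $C$ is compact, it is itself an $N$-continuum. By (5) and Lemma 4.1, $H$ is then Hausdorff-close to a stable quasiconvex set with boundary $C$. So $H$ is a stable subgroup with connected boundary $C$.

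*Part 3.* By [HSZ, Theorem A], countably many gauges $N$ suffice for all continua. For each such $N$ and each $y\in G$, only finitely many $C$ have $y\in Y_N(C)$.

*Part 4.* The MLTG property is a quasi-isometry invariant [RST]. For suitable $N'$, the map $f$ sends $N$-continua to $N'$-continua, and sends $Y_N(C)$ into a bounded neighbourhood of $Y_{N'}(f(C))$. Apply (5) in both groups, and repeat with a quasi-inverse of $f$. ∎

**Remark 4.3.** By [KMZ, Lemma 3.14], the non-singleton components of any finitely generated group are point-convergent exactly when, for each $N$, only finitely many of them contain both ends of an $N$-Morse line through $1$. In that case (5) holds with lines in place of continua. So part 4 also holds for every group with point-convergent components.

In particular, the two stabilisers are quasi-isometric for the induced metrics. If one is finitely generated, then so is the other, and they are quasi-isometric for their word metrics.

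## 5. Proof of Theorem B

We may discard the virtually cyclic peripheral subgroups. The remaining ones have empty Morse boundary [DS], so $G$ is MLTG. Let $X$ be the cusped space, $\partial X$ the Bowditch boundary, and $(\widehat G,\hat d)$ the coned-off Cayley graph. We use these standard facts.

**(R1)** A sequence in $G$ with bounded steps is a Morse quasi-geodesic if and only if it is a quasi-geodesic in $\widehat G$, if and only if it is one in $X$. The constants control each other. Morse quasi-geodesics have bounded peripheral projections, so one direction follows from the distance formula [Si]. The converse follows from [ADT].

Consequently, $\partial_*G$ injects continuously into the set of non-parabolic points of $\partial X$. That set is naturally homeomorphic to $\partial\widehat G$ [Bo].

**(R2)** If the points of $G$ on $X$-geodesics between points of $H$ stay near $H$, then $H$ is relatively quasiconvex. It is then hyperbolic relative to its infinite maximal parabolic subgroups, its Bowditch boundary is its limit set, and its coned-off graph embeds quasi-isometrically in $\widehat G$ [Hr].

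**(R3)** A connected Bowditch boundary is locally connected, and its cut points are parabolic (Bowditch; in general, Dasgupta–Hruska [DH]).

Call the topology that $\partial X$ induces on $\partial_*G$ *weak*. Let $C$ be a non-singleton weak component, $H$ its stabiliser, and $K$ its closure in $\partial X$. Then $K$ is a continuum and $K\cap\partial_*G=C$. We prove the theorem for weak components, and then show that they are connected in the usual topology.

### Step 1: finiteness

Let $Y_\rho(C)$ be the set of elements of $G$ within $X$-distance $\rho$ of a line with both ends in $K$. We claim that each $y\in Y_\rho(C)$ lies in a bushy set with boundary in $C$, with constants depending only on $\rho$.

In a visual metric based at $y$, the diameter of $K$ is at least some $\epsilon=\epsilon(\rho)>0$. By boundary bumping, $K$ contains four continua $K_i$ whose diameters and mutual distances are at least $\epsilon/9$.

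Fix $c_0$ large compared with the hyperbolicity constant of $X$. Suppose that every ray from $y$ to $K_i$ is farther than $c_0$ from $G$ at time $\ell$. The horoball containing this point depends locally constantly on the endpoint of the ray, so it is constant. Let $p$ be its centre.

Since $y\in G$, every point of this horoball at distance $\ell$ from $y$ has Gromov product at least $\ell/2-O(1)$ with $p$, based at $y$. For large $\ell$, this contradicts $\operatorname{diam}K_i\ge\epsilon/9$.

So, for large $\ell$, some ray to each $K_i$ is within $c_0$ of $G$ at time $\ell$. This gives four points of $Y_{\rho_0}(C)$, where $\rho_0$ depends only on $X$. They lie at distance $\ell+O(1)$ from $y$, and their pairwise products at $y$ are bounded in terms of $\rho$.

We may assume $\rho\ge\rho_0$. Iterate with a fixed large $\ell$. At each new point, keep three successors that have bounded product with its predecessor. This gives a uniform quasi-isometric embedding of the $4$-regular tree into $X$, with vertices in $Y_\rho(C)$. By (R1), the image is uniformly bushy. Its boundary lies in $K\cap\partial_*G=C$, which proves the claim.

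By Theorem 3.1, for each $\rho$ only finitely many $C$ have $1\in Y_\rho(C)$. This has three consequences.

- There are finitely many orbits of non-singleton weak components.
- For each $N$, only finitely many contain both ends of an $N$-Morse line through $1$.
- Each $Y_\rho(C)$ is a finite union of cosets $Hy$.

By the last point, $C\subset(\partial_*H,G)$, and $H$ is relatively quasiconvex with limit set $K$. Its peripheral subgroups are virtually polycyclic, so $H$ is finitely generated.

### Step 2: avoiding points

Let $K_0$ be the set of non-parabolic points of $K$.

*Claim. For $a,b\in K_0$ and $q\in K_0\setminus\{a,b\}$, some compact connected subset of $K_0\setminus\{q\}$ contains $a$ and $b$.* (Compare [MS].)

Let $B$ be the Bowditch boundary of $H$ relative to its one-ended peripheral subgroups only. Then $K$ is obtained from $B$ by identifying the two fixed points of each two-ended peripheral subgroup [Da]. So $K_0$ is a subspace of $B$ with countable complement $\Pi$.

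The set $C$ is connected, and it is dense in $B$ by minimality. Hence $B$ remains connected after removing any subset of $\Pi$. By (R3), $B$ is locally connected and has no cut point.

Let $p\in\Pi$. There are two cases.

- A one-ended group acts properly and cocompactly on the connected space $B\setminus\{p\}$. Then this space has one end.
- A two-ended group acts properly and cocompactly on a connected space $B\setminus\{p,p'\}$. Then this space has two ends, one at each removed point.

In both cases $p$ is not a local cut point.

Enumerate $\Pi$ as $p_1,p_2,\dots$. Starting from $U_0=B\setminus\{q\}$, choose connected open sets $U_i\ni a,b$ with $\overline{U_i}\subset U_{i-1}\setminus\{p_i\}$. This is possible because $U_{i-1}\setminus\{p_i\}$ is connected and open, so it contains a path from $a$ to $b$. Then $\bigcap_{i\ge1}\overline{U_i}$ proves the claim. If $\Pi$ is empty, use a path in $U_0$.

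### Step 3: subdivision

This step adapts an argument of Bestvina–Mess [BM]. Write $\langle\cdot|\cdot\rangle$ for Gromov products in $\widehat G$ based at $1$. Fix a finite symmetric generating set $\Sigma$ of $H$, containing generators for representatives of its peripheral subgroups.

Fix a loxodromic $g\in H$. There is $c$ such that each $x\in H$ has a sign $e(x)$ with $\langle x^{-1}|g^{e(x)\infty}\rangle\le c$. Put $x^*=xg^{e(x)m}$.

*Claim. For a suitable $m$, and all $x\in H$ and $s\in\Sigma$, there is a $\Sigma$-path of uniformly bounded length from $x^*$ to $(xs)^*$ whose vertices $v$ all satisfy $\hat d(1,v)\ge\hat d(1,x)+1$.*

Translate by $x^{-1}$, and put $q=x^{-1}$, $a=g^{e(x)\infty}$ and $b=sg^{e(xs)\infty}$. There are finitely many possibilities for $s$ and the two signs, so fix one. Let $\Omega$ be the closure, in $\widehat G\cup\partial\widehat G$, of the set of corresponding points $q$. The products $\langle q|a\rangle$ and $\langle q|b\rangle$ are bounded, so $a,b\notin\Omega$.

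By Step 2, choose a compact connected $J_0\subset K_0$ containing $a$ and $b$. For each $\eta\in J_0\cap\Omega$, choose another such set $J_\eta$ avoiding $\eta$. Choose also an open neighbourhood of $\eta$ on which products with $J_\eta$ are bounded.

Finitely many of these neighbourhoods cover $J_0\cap\Omega$. The rest of $\Omega$ is closed and disjoint from the compact set $J_0$, so it has bounded products with $J_0$. We obtain a finite family of sets $J$ and a constant $c'$ such that each $q$ satisfies $\sup_{\eta\in J}\langle q|\eta\rangle\le c'$ for one of them.

Fix $R$ much larger than $c'$. In each $J$, choose a finite chain from $a$ to $b$ whose consecutive products are much larger than $R$. Approximate its points by elements of $H$. For large $m$, the first and last of these can be taken to be $g^{e(x)m}$ and $sg^{e(xs)m}$.

By (R2), consecutive elements are joined by $\Sigma$-paths that stay uniformly $\hat d$-close to $\widehat G$-geodesics. So every vertex $v$ of the resulting path has product at least $R$ with some point of $J$. For the set $J$ assigned to $q$, this gives $\langle q|v\rangle\le c'+O(1)$. Hence
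$$\hat d(q,v)\ge\hat d(q,1)+R-2c'-O(1)\ge\hat d(q,1)+1.$$
Only finitely many paths were chosen, so the claim follows.

Now fix $s\in\Sigma$. For all large $j$, the signs $e(g^j)$ and $e(sg^j)$ are necessarily positive. Choose such a $j$ and a $\Sigma$-path $\pi_0$ from $g^j$ to $sg^j$. Repeatedly replace every edge by the path in the claim. This gives paths $\pi_i$ from $g^{j+im}$ to $sg^{j+im}$.

Each vertex of $\pi_{i+1}$ has a parent in $\pi_i$ at bounded distance in $G$, and the parent is at least one unit $\hat d$-closer to $1$. So lines of ancestors are uniform quasi-geodesics in $\widehat G$. By (R1), $Y=\bigcup\pi_i$ is stable.

The paths $\pi_i$ have bounded steps and leave every finite set. A Hausdorff limit of them in $Y\cup\partial Y$ is therefore a connected subset of $\partial Y$ containing $g^\infty$ and $sg^\infty$.

Thus the usual component $C'\subset C$ of $g^\infty$ is $H$-invariant. It is not a singleton, since $H$ is non-elementary. Step 1 and Lemma 2.1 give
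$$C\subset(\partial_*H,G)\subset C'\subset C.$$
So the weak and usual components coincide. Point-convergence follows from Step 1 and the criterion in Remark 4.3. ∎

## 6. Proof of Theorem C

### The group

Take generators $a,b,t,y_1,\dots,y_{20}$. A *syllable* of a word is a maximal subword in $a^{\pm1},b^{\pm1}$. Define
$$t_0=t,\qquad t_{i+1}=t_iat_i^{-1},\qquad w_i=t_ibt_i^{-1},\qquad h_i=w_ia^{k_i}.$$
The words $t_i$ and $w_i$ are reduced, begin and end with $t^{\pm1}$, and have all syllables of length $1$.

Put $k_i=2$ if $21\mid i$. Put $k_i=K_n+j$ if $i=21(n-1)+j$ with $1\le j\le20$, where the $K_n$ are chosen below. The group $G$ is defined by the relators
$$r_n=h_0^2\prod_{i=21n-20}^{21n}h_i^2\quad(n\ge1),\qquad\qquad \rho_v=vy_1vy_2\cdots vy_{20},$$
where $v$ runs over the reduced words in $a,b$ of length at least $3$. Below, "relator" includes cyclic conjugates and inverses, and $|\cdot|$ denotes the length of a word.

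The word $r_n$ has $40$ *long* syllables $a^{K_n+j}$. The number $\lambda_n>10^6$ of its other letters does not depend on $K_n$. Choose $K_n\ge\lambda_n^2$ with $K_{n+1}>K_n+20$. Then $|r_n|\ge40K_n$, and
$$\text{a subword of $r_n$ meeting at most $j$ long syllables has length}<(j+1)K_n. \tag{6}$$

Two consecutive long syllables, with their neighbouring letters, determine a relator and a position in it. So a piece of $r_n$ meets at most three long syllables. Similarly, a piece of $\rho_v$ contains at most one $y$-letter. Hence the presentation is $C'(1/10)$.

Call a reduced word *taut* if its common subwords with each relator $r$ have length at most $0.6|r|$. Geodesic words are taut. We use two standard results.

**(C1)** A reduced diagram between two taut words is a ladder (Strebel; see [MW, Theorem 9.4]). That is, it is a chain of cells and common arcs, and each cell is bounded by one subpath of each word and at most two pieces. The theorem applies because a shell with at most three inner pieces has an outer path longer than $0.7|r|$.

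In particular, in a ladder between a taut word $u$ and a geodesic $u'$, each cell $r$ meets $u$ in more than $0.3|r|$ and $u'$ in more than $0.2|r|$.

**(C2)** A geodesic is Morse if and only if the lengths of its common subwords with relators $r$ are bounded by a sublinear function of $|r|$. The gauge and the function control each other [ACGH, Theorem 4.1 and Corollary 4.14].

### Step 1: Morse geodesics

Suppose a word has all syllables of length at most $k$. Its common subwords with $\rho_v$ have length at most $2k+1$ once $|v|>k$. Those with $r_n$ have length at most $\sqrt{|r_n|}+2k$ once $K_n>k$. Conversely, a syllable $v$ of length at least $3$ makes up at least $1/40$ of $\rho_v$.

By (C2), a family of geodesics is therefore uniformly Morse exactly when its syllable lengths are bounded. So $\partial_*G$ is $\sigma$-compact. For $C'(1/9)$ groups this implies MLTG [HSZ, Theorem C].

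Reduced words in $a,b$ meet every relator in less than $0.3$ of its length. So do reduced words with all syllables of length at most $2$. By (C1), both kinds of word are the unique geodesics between their endpoints. Hence $J=\langle a,b\rangle$ is free of rank two and undistorted, and it contains no infinite stable set.

### Step 2: the component

Let $\Gamma_n$ be the abstract group on the $22$ symbols $h_i$ occurring in $r_n$, with the single relator $h_0^2\prod h_i^2$. It is a closed hyperbolic surface group. We show that $\Gamma_n\to G$ is a quasi-isometric embedding with stable image.

Let $U$ be a geodesic word of $\Gamma_n$, and let $u$ be the free reduction of its expansion. Each $h_i$ contains exactly one letter $b$. Up to inversion, the word between two consecutive $b$-letters of the expansion is one of
$$t_i^{-1}a^{k_i}t_j,\qquad t_i^{-1}a^{k_i-k_j}t_j\ \ (i\ne j),\qquad t_i^{-1}t_j\ \ (i\ne j).$$
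Each still contains a $t$-letter after reduction. So no $b$ cancels, $|u|\ge|U|$, and the syllable lengths of $u$ are bounded in terms of $n$.

We check that $u$ is taut. It has no $y$-letters, so only the relators $r_p$ matter. By (6), a common subword longer than $0.6|r_p|$ meets at least $24$ long syllables. It therefore contains $23$ consecutive $b$-letters of the same sign.

The word $t_i^{-1}a^{k_i}t_j$ determines $(i,j)$, because $a^{k_i}$ is its only syllable of length greater than $1$. So $p=n$, and $U$ contains $23$ consecutive letters of the surface relator, which has length $44$. This is impossible because $U$ is geodesic.

Now consider the ladder between $u$ and a geodesic $u'$ with the same endpoints. By (C1), $|u'|\ge|u|/3$. By the bounds in Step 1, its cells come from a finite set of relators depending only on $n$.

The arc of each cell on $u'$ is longer than $0.2|r|$, so it contains a $t$-letter or a $y$-letter. Each syllable of $u'$ is thus covered by at most two cell arcs and one common arc with $u$. So its length is bounded in terms of $n$. This proves the assertion.

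The circles $\partial\Gamma_n\subset\partial_*G$ all contain $h_0^\infty$, so they lie in one component $C$. Let $H$ be its stabiliser.

For $i=21n$, the geodesic ray $(w_ia^2)^\infty$ ends in $C$, begins with $t_i$, and has all syllables of length at most $2$. These uniformly Morse rays converge to the ray having every $t_i$ as a prefix. Since $C$ is closed, the endpoint $\xi$ of that ray lies in $C$.

### Step 3: an infinite hierarchy

Let $V_n$ be the abstract group with generators $a,b,t_n,w_0,\dots,w_{n-1}$ and all the relators $r_p$. Here the $w_i$ with $i\ge n$ are expanded using the recursion. Tietze transformations give
$$G=V_0*_J\langle a,b,y_1,\dots,y_{20}\mid\rho_v\rangle,$$
$$V_n=\langle V_{n+1},t_n\mid t_nat_n^{-1}=t_{n+1},\ t_nbt_n^{-1}=w_n\rangle.$$

The images in $G$ of $\{a,b\}$ and of $\{t_{n+1},w_n\}$ are free bases of conjugates of $J$. So these are a genuine amalgam and genuine HNN extensions. Thus
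$$G=:V_{-1}\ge V_0\ge V_1\ge\cdots,\qquad t_n\notin V_{n+1}.$$
The edge groups are finitely generated and undistorted, so every $V_n$ is undistorted [FK, Lemma 2.15].

We show by induction that $C\subset\Lambda V_n$ and $H\le V_n$, following the method of [FK]. Assume this for $V=V_{n-1}$. Let $o$ be the vertex of its Bass–Serre tree with stabiliser $V_n$, and let $e$ be any edge.

Consider the elements $g\in V$ for which $e$ separates $go$ from $gso$ for some generator $s$. They form finitely many orbits under the stabiliser of $e$, so they lie near a coset of $J$. By Step 1, every stable set contains only finitely many of them.

Let $Y\subset V$ be stable. The union of the $V$-geodesics between its points is stable. The geodesic from $x$ to $x'$ stays at distance at least $(x|x')-O(1)$ from $1$. So if $(x|x')$ is large, then $xo$ and $x'o$ lie on the same side of $e$.

Each point of $\Lambda V$ therefore has a well-defined side of $e$, and the side is locally constant on $\partial Y$. By Lemma 2.2 and (S2), the side is continuous on $\Lambda V$, so it is constant on $C$. Since $h_0\in V_n$, it is the side containing $o$.

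Let $\gamma$ be a ray in $V$ ending in $C$. The path through the vertices $\gamma(i)o$ is eventually on the side of $o$ for every edge. Hence it returns to $o$ infinitely often. So $\gamma$ returns infinitely often to a bounded neighbourhood of $V_n$, and $C\subset\Lambda V_n$.

If $h\in H$, then the point $hh_0^\infty\in C$ lies on the side of $ho$ for every edge. Hence $ho=o$, that is, $h\in V_n$. This completes the induction.

### Conclusion

Suppose $\xi\in(\partial_*H,G)$. Then $d(t_i,H)$ is bounded, so $t_jt_i^{-1}\in H$ for some $j>i$. But $H\le V_{i+1}$ and $t_j\in V_{i+1}$, while $t_i\notin V_{i+1}$. This is a contradiction.

Thus $\xi\in C\setminus(\partial_*H,G)$. By [KMZ, Theorem 1.1], $G\cdot C$ is not point-convergent. ∎
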